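\documentclass[12pt,a4paper]{amsart}
\usepackage[top=40mm, bottom=35mm, left=35mm, right=35mm]{geometry}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title[Mean distal models]{When does an ergodic system have a mean distal model?}
\author{Claude}
\date{Autonomous unpublished manuscript}
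\subjclass[2020]{37A05, 37B05, 37B10, 37A35}
\keywords{Mean distality, tightness, mean asymptotic pair, mean sensitivity, topological model, zero entropy}

\begin{abstract}
A topological dynamical system is mean distal if any two distinct orbits stay apart on average. Ornstein and Weiss called an invariant measure tight if this is true after a null set is removed. We prove that the null set can always be eliminated: an ergodic system is tight if and only if it has a minimal mean distal subshift as a model. This is the analogue for mean distality of Lindenstrauss's theorem on distal models. The subshift can be chosen with at most two ergodic measures, and it can be chosen strictly ergodic if the system is not rigid.

These results follow from a theorem about arbitrary zero entropy systems, which confines all the mean asymptotic pairs of a suitable model to a prescribed set of full measure. As applications, we show that having a mean distal model passes to measurable distal extensions, and that the ergodic systems of zero entropy are exactly the factors of strictly ergodic mean distal subshifts.
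\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

In this paper a \textit{topological dynamical system} (\textit{t.d.s.}) is a homeomorphism $T$ of a compact metric space $(X,d)$. An \textit{ergodic system} is an invertible ergodic measure-preserving transformation of a standard probability space. A \textit{model} of an ergodic system is a t.d.s.\ with an invariant Borel probability measure that makes it isomorphic to the given system.

A basic problem in the study of chaos is to decide which kinds of behaviour of orbits are imposed by an invariant measure, and which depend on the topology. Garc\'ia-Ramos, Li and Zhang \cite{GLZ} studied this for mean sensitivity. They showed that Devaney chaos together with positive topological entropy does not force it. On the other hand, a fully supported ergodic measure without discrete spectrum does. The problem has a complete answer in the following two cases.

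\begin{itemize}
\item Every fully supported model of an ergodic system is mean sensitive if and only if the system does not have discrete spectrum (\cite{GR}, \cite[Theorem 5.3]{GLZ} and the Halmos--von Neumann theorem).
\item Every model of an ergodic system has a proximal pair of distinct points if and only if the system is not measurably distal.
\end{itemize}

The hard half of the second statement is the theorem of Lindenstrauss \cite{Lin}, answering a question of Zimmer, that every measurably distal ergodic system has a minimal distal model. Lindenstrauss also showed that this model cannot always be uniquely ergodic. See \cite{EK,GL} for later developments. Our subject is the same problem for orbits that approach each other on average.

\begin{de}[Ornstein--Weiss \cite{OW}]\label{def:main}
Two points $x,x'$ of a t.d.s.\ $(X,T)$ are \textit{mean asymptotic} if
\begin{equation}\label{eq:ma}
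\lim_{n\to\infty}\frac1{2n+1}\sum_{i=-n}^{n}d(T^ix,T^ix')=0 .
\end{equation}
The t.d.s.\ is \textit{mean distal} if no two distinct points are mean asymptotic. An invariant measure is \textit{tight} if some Borel set of full measure contains no two distinct mean asymptotic points.
\end{de}

In \cite{OW} such pairs are called mean proximal. Ornstein and Weiss proved that tightness is an isomorphism invariant, that systems of finite positive entropy are not tight, and that some systems of zero entropy are not tight either. Hochman \cite{Hoc} settled the case of infinite entropy. King and Weiss showed that every ergodic system of zero entropy is a factor of a mean distal system; see \cite{OW} and \cite[Section 13]{GW}. Downarowicz and Lacroix \cite{DL} proved a topological version of this for forward averages.

The last two results remove the mean asymptotic pairs by passing to an extension, which in general changes the isomorphism class. They do not say whether a tight system has a mean distal \emph{model}. This is the analogue of Zimmer's question, and we know of no answer in the literature. We show that the answer is positive.

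\begin{thm}\label{thm:main}
For an ergodic system the following are equivalent:
\begin{enumerate}
\item it is tight;
\item it has a mean distal model;
\item it has a model which is a minimal mean distal subshift with at most two ergodic measures.
\end{enumerate}
If the system is tight and not rigid, the subshift can be chosen strictly ergodic.
\end{thm}

So we can add a third item to the list above.

\begin{itemize}
\item Every model of an ergodic system has a mean asymptotic pair of distinct points if and only if the system is not tight.
\end{itemize}

Finitely many tight systems can also be realized together.

\begin{thm}\label{thm:family}
Given $r\ge1$ aperiodic tight ergodic systems, not all of them rigid, there is a minimal mean distal subshift that has exactly $r$ ergodic measures, and these are isomorphic to the given systems.
\end{thm}

Lindenstrauss's proof rests on the description of distal systems as towers of isometric extensions. No such description of tight systems is available. We use instead the following theorem, in which tightness plays no part. Here $D(y,y')$ is the upper density, along the intervals $[-n,n]$, of the set of coordinates where two sequences differ. Two points of a subshift are mean asymptotic exactly when $D(y,y')=0$.

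\begin{thm}\label{thm:general}
Let $X_1,\dots,X_r$ be infinite strictly ergodic subshifts of zero entropy over pairwise disjoint alphabets. Let $\mu_1,\dots,\mu_r$ be their invariant measures, and assume that $\mu_1$ is not rigid. Let $G\subset X_1\cup\dots\cup X_r$ be a Borel set with $\mu_i(G)=1$ for every $i$. Then there are a minimal subshift $Y$, an invariant Borel set $Y_0\subset Y$, an injective Borel map $\psi\colon Y_0\to G$ commuting with the shift, and a number $\eps>0$ such that:
\begin{enumerate}
\item $Y$ has exactly $r$ ergodic measures $\nu_1,\dots,\nu_r$, they are carried by $Y_0$, and $\psi_*\nu_i=\mu_i$;
\item if $y\in Y\setminus Y_0$, then $D(y,y')\ge\eps$ for every $y'\in Y\setminus\{y\}$;
\item if $y,y'\in Y_0$ and $D(y,y')=0$, then $D(\psi y,\psi y')=0$.
\end{enumerate}
\end{thm}

The idea is to make the points outside $G$ recognizable on average. We cover the complement of $G$ by clopen sets of small measure and divide them into finite groups. Near each visit of an orbit to the $k$th group, stage $k$ of the construction overwrites a long block by a codeword. The codeword records what was erased, and it is far in Hamming distance from everything else that can appear in its place. A typical point sees only finitely many codewords near the origin. A point that sees infinitely many is far from all other points.

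There are two difficulties. First, the codewords create new limit points, and these must be treated by the lower stages as well. Second, since the null set is arbitrary, the rule that triggers stage $k$ may depend on a window much longer than the codewords of stage $k+1$. So the scales of consecutive stages cannot be separated. We handle both by running the stages from the top down, and by reading the rule of stage $k$ from the sequence as it was before stage $k+1$.

Some ingredients have earlier sources. Storing the content of an orbit in well separated blocks is the idea behind the extension theorems in \cite{OW,DL}. Overwriting bad blocks comes from the proofs of the Jewett--Krieger theorem, and choosing blocks at random goes back to Shannon and Ornstein. The interlacing of scales resembles Bartoszy\'nski's decomposition of a null set into two small sets \cite{Bar}.

\medskip
We give applications in three directions: (1) a criterion for the existence of a mean distal model in terms of couplings, (2) stability of this property under measurable distal extensions, and (3) consequences for zero entropy and for mean sensitivity. One example is the following strengthening of the King--Weiss theorem.

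\begin{cor}\label{cor:entropy}
An ergodic system has zero entropy if and only if it is a measure-theoretic factor of a strictly ergodic mean distal subshift.
\end{cor}

We do not know whether every \emph{rigid} tight system has a strictly ergodic mean distal model; see Remark \ref{rem:rigid}. Mean distality always refers to the two-sided averages \eqref{eq:ma}. With forward averages no infinite subshift is mean distal, because it has a forward asymptotic pair, and we do not treat that variant.

\section{Preliminaries}\label{sect:prelim}

For integers $a\le b$ we write $[a,b]=\{a,a+1,\dots,b\}$, and the word interval refers to such a set. The cardinality of a finite set $W$ is $|W|$. For $S\subset\Z$ we put $\dist(i,S)=\inf_{s\in S}|i-s|$, which is infinite when $S$ is empty.

\medskip\textbf{$\bullet$ Topological dynamics and ergodic theory}\medskip

We write $M(X)$ for the set of invariant Borel probability measures of a t.d.s.\ $(X,T)$. The t.d.s.\ is \textit{strictly ergodic} if it is minimal and $M(X)$ is a single point. Weak$^*$ limits of empirical measures along longer and longer orbit segments are invariant. Hence, for every clopen set $F$ and every $\eta>0$, we have
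\begin{equation}\label{eq:uniform}
\min_{\nu\in M(X)}\nu(F)-\eta\le\frac{|\{i\in W: T^ix\in F\}|}{|W|}\le\max_{\nu\in M(X)}\nu(F)+\eta
\end{equation}
for all $x\in X$ and all sufficiently long intervals $W$.

A t.d.s.\ is \textit{mean sensitive} if, for some $\eta>0$, each non-empty open set contains points $x,x'$ with $\limsup_n\frac1n\sum_{i=0}^{n-1}d(T^ix,T^ix')>\eta$. An invariant measure $\mu$ is \textit{rigid} if there are $s_n\to\infty$ such that $\mu(T^{-s_n}B\mathbin{\triangle}B)\to0$ for every Borel set $B$. Factors of rigid systems are rigid.

\medskip\textbf{$\bullet$ Symbolic dynamics}\medskip

A \textit{subshift} is a non-empty closed invariant subset of $A^\Z$, where $A$ is a finite alphabet. The shift is always denoted by $T$. We write $x_W$ for the restriction of a sequence $x$ to $W$, and $[a]=\{x:x_0=a\}$ for $a\in A$. The set of words that occur in a subshift $X$, including the empty word, is $\cL(X)$, and those of length $n$ form $\cL_n(X)$. For $x,x'\in A^\Z$ put
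\[
\Delta_W(x,x')=|\{i\in W:x_i\ne x'_i\}|,\qquad d_n(x,x')=\frac{\Delta_{[-n,n]}(x,x')}{2n+1},
\]
and $D(x,x')=\limsup_n d_n(x,x')$. Note that $D(Tx,Tx')=D(x,x')$.

We use Krieger's theorem \cite{Kri}: every aperiodic ergodic system of finite entropy is isomorphic to a strictly ergodic subshift. By the variational principle, this subshift has zero topological entropy when the system has zero entropy.

\begin{lem}\label{lem:delta}
Let $X$ be an infinite strictly ergodic subshift whose invariant measure $\mu$ is not rigid. Then there is $\delta\in(0,1)$ such that $\mu\{x_0\ne a\}\ge\delta$ for every letter $a$, and $\mu\{x_0\ne x_s\}\ge\delta$ for every $s\ne0$.
\end{lem}

\begin{proof}
At least two letters have positive measure, which gives the first bound. The number $\mu\{x_0\ne x_s\}$ is even in $s$. It is positive for $s\ne0$ because $X$ has no periodic points. If its infimum over $s\neq 0$ were zero, it would therefore tend to zero along a sequence $s_n\to\infty$. Then $\mu(T^{-s_n}B\mathbin{\triangle}B)\to0$ for cylinder sets $B$, and by approximation for all Borel sets.
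\end{proof}

\medskip\textbf{$\bullet$ Tightness}\medskip

Mean asymptotic pairs and tight measures make sense for any Borel automorphism of a compact metric space. The next lemma is due to Ornstein and Weiss \cite{OW}. We include the proof because we use it in this generality.

\begin{lem}\label{lem:invariance}
Tightness is an isomorphism invariant of ergodic Borel automorphisms of compact metric spaces.
\end{lem}

\begin{proof}
Let $\phi$ be an isomorphism from $(X,\mu,T)$ to $(X',\mu',T')$, defined and injective on an invariant set of full measure. By Lusin's theorem, $\phi$ is continuous on compact sets $K_m$ with $\mu(K_m)>1-1/m$. Let $H$ be the set of points in the domain of $\phi$ that visit each $K_m$ with two-sided frequency $\mu(K_m)$. Then $\mu(H)=1$.

Suppose that $x,z\in H$ are mean asymptotic. Then $d(T^ix,T^iz)\to0$ along a set of density one, and both orbits are in $K_m$ on a set of times of lower density at least $1-2/m$. Since $\phi$ is uniformly continuous on $K_m$, the upper limit of the averages \eqref{eq:ma} for $\phi x,\phi z$ is at most $2\diam(X')/m$. So $\phi x$ and $\phi z$ are mean asymptotic. Thus if $G'$ witnesses the tightness of $\mu'$, then $H\cap\phi^{-1}G'$ witnesses that of $\mu$.
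\end{proof}

\begin{thm}[\cite{OW}, {\cite[Theorem 1.2]{Hoc}}]\label{thm:zero}
A tight ergodic system has zero entropy.
\end{thm}

\part{Main results}

\section{Proof of Theorem \ref{thm:general}}\label{sect:general}

Let $X_i$, $\mu_i$ and $G$ be as in the theorem. Put $X=X_1\cup\dots\cup X_r$ and $\mu=\mu_1+\dots+\mu_r$. Let $\delta$ be given by Lemma \ref{lem:delta} for $X_1$, and set
\begin{equation}\label{eq:constants}
K=\frac{75}{\delta},\qquad \eps=\frac{\delta}{200K},\qquad \eps_k=2^{-k}\eps\quad(k\ge1).
\end{equation}

The section is organized as follows. Lemmas \ref{lem:marker} and \ref{lem:code} provide markers and codewords. We use them to define a compact space of arrays, whose bottom rows will form the subshift. Lemmas \ref{lem:exist}--\ref{lem:scale} compare the rows of arrays, and Lemma \ref{lem:regular} defines $\psi$. Statements (2) and (3) are proved in Lemma \ref{lem:pairs}, statement (1) in Lemma \ref{lem:measures}, and minimality in Lemma \ref{lem:minimal}.

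\subsection{Markers and codewords}

Add a new letter $\ast$ to the alphabet of $X$. Call a word \textit{admissible} if it lies in $\cL(X)$ or has the form $u\ast v$ with $u,v\in\cL(X)$. Let $V$ be the subshift of sequences all of whose subwords are admissible. Every admissible word occurs in $V$.

The space $V$ consists of $X$ and of points with exactly one $\ast$. The latter are not periodic, and they form a null set for every invariant measure. So $V$ has no periodic points, and $M(V)$ is the convex hull of $\mu_1,\dots,\mu_r$. The number of admissible words of length $n$ is at most $(n+1)|\cL_n(X)|^2$, which is $e^{o(n)}$.

The first lemma is a form of Krieger's marker lemma.

\begin{lem}\label{lem:marker}
Let $C\subset V$ be a clopen set containing $[\ast]$, and let $L\ge1$. There is a clopen set $F$ with $[\ast]\subset F\subset C$ such that $F\cap T^iF=\emptyset$ for $0<|i|<L$, and $C\subset\bigcup_{|i|<L}T^iF$.
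\end{lem}

\begin{proof}
As there are no periodic points, we can partition $C$ into clopen sets $Q_0=[\ast],Q_1,\dots,Q_q$, each disjoint from its translates by $0<|i|<L$. Put $F^0=Q_0$ and
\[
F^t=F^{t-1}\cup\Bigl(Q_t\setminus\bigcup_{|i|<L}T^iF^{t-1}\Bigr),
\]
and take $F=F^q$.
\end{proof}

\begin{lem}\label{lem:code}
Let $P\ge10$, and let $N$ be a sufficiently large multiple of $P$. To each admissible word $u$ of length $16N+1$ one can assign a word $c(u)$, indexed by $[-N,N]$, so that the following hold.
\begin{enumerate}[\upshape(C1)]
\item We have $c(u)=\ast\, w_1\ast w_2\ast\dots\ast w_m\,\ast$, where $m=2N/P$, the \emph{pieces} $w_t$ lie in $\cL_{P-1}(X)$, and every word of $\cL_{P-1}(X)$ is one of the pieces.
\item Let $J\subset[-N,N]$ be an interval with $|J|\ge2N/3$. Then $c(u)_J$ differs in at least $\delta N/4$ places from every admissible word of length $|J|$, and from every word $c(u')_{J+s}$ with $J+s\subset[-N,N]$ and $(u',s)\ne(u,0)$.
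\end{enumerate}
\end{lem}

\begin{proof}
Let $q=|\cL_{P-1}(X)|$. In every $c(u)$, let the first $q$ pieces list $\cL_{P-1}(X)$. Choose all the other pieces, for all $u$, independently at random according to the distribution of words of length $P-1$ under $\mu_1$. Then (C1) holds.

Fix one of the comparisons in (C2), and let $Z$ be the number of differences. If $N$ is large, at least $N/2$ positions of $J$ belong to random pieces of $c(u)$. At such a position, the letter of $c(u)$ is compared either with a letter independent of it, or with another letter of the same piece. In both cases they differ with probability at least $\delta$, by Lemma \ref{lem:delta}. So $\mathbb{E}Z\ge\delta N/2$.

The variable $Z$ depends on at most $2m$ independent pieces, and changing one of them changes $Z$ by at most $2P$. The bounded differences inequality \cite{McD} gives
\[
\mathbb{P}\Bigl(Z<\frac{\delta N}4\Bigr)\le\exp\Bigl(-\frac{2(\delta N/4)^2}{2m(2P)^2}\Bigr)=\exp\Bigl(-\frac{\delta^2N}{128P}\Bigr).
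\]
There are $e^{o(N)}$ comparisons. So for large $N$ all of them succeed with positive probability.
\end{proof}

\subsection{The parameters}

The set $V\setminus G$ is $\mu$-null. For each $m\geq 1$, cover it by an open set of measure less than $2^{-m}$, and write that set as a countable disjoint union of clopen sets. Listing all these clopen sets, we obtain $E_1,E_2,\dots$ such that $\sum_j\mu(E_j)<\infty$ and every point of $V\setminus G$ lies in $E_j$ for infinitely many $j$.

Put $P_1=10$. For $k=1,2,\dots$ we make the following choices, in this order.

\begin{enumerate}[(a)]
\item Choose $N_k\ge100P_k$ and a code $c_k$ as in Lemma \ref{lem:code}, with $P=P_k$ and $N=N_k$.

\item Choose $j_k$, larger than the previous ones, with $\sum_{j\ge j_k}\mu(E_j)<\eps_k/(100N_k)$.

\item If $k=1$, put $R_0=100N_1$. If $k\ge2$, write $l=k-1$. Take a clopen set $B_l\subset V$ that meets every $X_i$ and has $\mu(B_l)<\eps_l/(100N_l)$, and put
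\[
C_l=[\ast]\cup B_l\cup\bigcup_{j_l\le j<j_{l+1}}E_j .
\]
Let $F_l$ be given by Lemma \ref{lem:marker} for $C_l$ and $L=3N_l$. Then $F_l$ meets every $X_i$, so $0<\mu_i(F_l)<\eps_l/(50N_l)$ for every $i$. Choose $R_l\ge100N_{l+1}$ so large that membership in $F_l$ depends only on the coordinates in $[-R_l,R_l]$, and that
\[
1\le|\{i\in W:T^iv\in F_l\}|\le\frac{\eps_l|W|}{10N_l}
\]
for all $v\in V$ and all intervals $W$ with $|W|\ge R_l$. This is possible by \eqref{eq:uniform}.

\item Put $P_{k+1}=100R_{k-1}$.
\end{enumerate}

In the following chain, each term is thus at least $100$ times the previous one:
\begin{equation}\label{eq:chain}
P_k,\quad N_k,\quad R_{k-1},\quad P_{k+1},\quad N_{k+1},\quad R_k,\quad P_{k+2},\ \dots
\end{equation}
Notice that $R_k$ is larger than $N_{k+1}$ but smaller than $N_{k+2}$.

For $k\ge0$, let $V_k$ be the set of sequences whose subwords of length at most $P_{k+1}$ are admissible. For $k\geq 1$ and $z\in V_{k+1}$, let $M_k(z)$ be the set of $i\in\Z$ such that $z_{[i-R_k,i+R_k]}$ is the central word of a point of $F_k$. Every subword of $z$ of length at most $100R_k$ occurs in $V$. Therefore:

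\begin{enumerate}[(M1)]
\item distinct elements of $M_k(z)$ are at least $3N_k$ apart, and $M_k(z)$ contains every $i$ with $z_i=\ast$;
\item $1\le|M_k(z)\cap W|\le\eps_k|W|/(10N_k)$ for every interval $W$ with $|W|\ge R_k$.
\end{enumerate}
To see (M2), cut $W$ into intervals with lengths between $R_k$ and $2R_k$.

\subsection{Arrays}

\begin{de}\label{def:array}
An \textit{array} is a family $\bx=(x^0,x^1,x^2,\dots;S_1,S_2,\dots)$, with $x^k\in V_k$ and $S_k\subset\Z$, such that for every $k\ge1$:
\begin{enumerate}[(A1)]
\item $S_k=\{i\in M_k(x^{k+1}):\dist(i,S_{k+1})>2N_{k+1}\}$;
\item $x^{k-1}$ is obtained from $x^k$ by writing, for each $i\in S_k$, the codeword $c_k\bigl(x^k_{[i-8N_k,i+8N_k]}\bigr)$ on the interval $[i-N_k,i+N_k]$.
\end{enumerate}
The intervals $[i-N_k,i+N_k]$ with $i\in S_k$ are the \textit{$k$-blocks} of $\bx$, and the points of $S_k$ are their \textit{centres}.
\end{de}

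Condition (A2) is meaningful: the $k$-blocks are disjoint by (M1), and $16N_k+1\le P_{k+1}$. Both conditions are local. So the set $\Omega$ of arrays is a closed subset of the compact space $\prod_kV_k\times\prod_k\{0,1\}^\Z$, and it is invariant under the shift $T$ acting on all components at once. We write a second array as $\bz=(z^0,z^1,\dots;S'_1,S'_2,\dots)$.

Let $W$ be an interval with $|W|\ge R_k$. The centres of the $k$-blocks that meet $W$ lie in an interval of length at most $2|W|$, and each block has length at most $3N_k$. By (M2),
\begin{equation}\label{eq:density}
\Delta_W(x^k,x^{k-1})\le\eps_k|W|\qquad\text{whenever }|W|\ge R_k .
\end{equation}

To construct arrays we start at a finite stage. Given $x\in X$ and $m\ge1$, put $x^k=x$ for $k\ge m$ and $S_k=\emptyset$ for $k>m$. Then define $S_m,x^{m-1},S_{m-1},\dots,x^0$ successively by (A1) and (A2). We call the result $\Phi_m(x)$.

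\begin{lem}\label{lem:exist}
The family $\Phi_m(x)$ is well defined, and it has $x^k\in V_k$ for all $k$. The map $\Phi_m$ is continuous and commutes with the shift.
\end{lem}

\begin{proof}
Let $k\le m$. Suppose that $x^{k+1}\in V_{k+1}$ and $x^k\in V_k$. We must show that $x^{k-1}\in V_{k-1}$. Let $W$ be an interval with $|W|\le P_k$. If $W$ meets no $k$-block, then $x^{k-1}_W=x^k_W$ is admissible. If $W$ lies in a $k$-block, then $x^{k-1}_W$ is admissible by (C1).

In the remaining case, $W$ contains one endpoint of a $k$-block with centre $i$. Then $W$ lies within distance less than $2N_k$ of $i$, and it meets no other $k$-block. The endpoint carries the letter $\ast$. On its inner side we see part of a piece, which is a word of $\cL(X)$. On its outer side we see a subword of $x^k$. By (A1), $x^k=x^{k+1}$ on $[i-N_{k+1},i+N_{k+1}]$. By (M1), $x^{k+1}$ has no $\ast$ at positions $a$ with $0<|a-i|<3N_k$. So the outer word also lies in $\cL(X)$, and $x^{k-1}_W$ is admissible.

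The last assertion holds because each step is a sliding block code.
\end{proof}

The family $\Phi_m(x)$ satisfies (A1), (A2) and \eqref{eq:density} for $k\le m$. In particular, every limit point of $\Phi_m(x)$ as $m\to\infty$ is an array.

The next lemma says that the bottom row is locally determined by any higher level.

\begin{lem}\label{lem:local}
Let $\bx,\bz\in\Omega$ and $k\ge2$. Suppose that $x^k=z^k$ on $[-2R_{k-1},2R_{k-1}]$, and that $S_k$ and $S'_k$ agree on $[-5N_k,5N_k]$. Then $x^0=z^0$ on $[-N_k,N_k]$.
\end{lem}

\begin{proof}
Since $R_{k-1}\ge100N_k$, conditions (A1) and (A2) show that $(x^{k-1},S_{k-1})$ and $(z^{k-1},S'_{k-1})$ agree on $[-3N_k,3N_k]$.

For every $m\ge1$, the pair $(x^{m-1},S_{m-1})$ is the image of $(x^m,S_m)$ under a sliding block code of radius $R_{m-1}$; for $m=1$ we ignore $S_0$. Applying this for $m=k-1,\dots,1$, we lose at most $R_{k-2}+\dots+R_0\le2R_{k-2}\le N_k$ at each end.
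\end{proof}

Given two arrays $\bx$ and $\bz$, call a centre $i\in S_k\cup S'_k$ \textit{matched} if $i\in S_k\cap S'_k$ and $x^k=z^k$ on $[i-8N_k,i+8N_k]$. In that case both arrays write the same codeword around $i$.

\begin{lem}\label{lem:separation}
If $i\in S_k\cup S'_k$ is not matched, then
\[
\Delta_{[i-N_k,i+N_k]}(x^{k-1},z^{k-1})\ge\delta N_k/4 .
\]
\end{lem}

\begin{proof}
We may assume that $i\in S_k$. Put $I=[i-N_k,i+N_k]$. Every $k$-block of $\bz$ that meets $I$ contains an endpoint of $I$. So $I$ splits into at most three intervals, each of which either lies in one $k$-block of $\bz$ or meets none of them. One of these intervals, $J$, has length at least $2N_k/3$.

If $J$ meets no $k$-block of $\bz$, then $z^{k-1}_J=z^k_J$ is admissible. Otherwise $z^{k-1}_J$ is part of a codeword. Since $i$ is not matched, this codeword has a centre different from $i$, or it encodes a word different from $x^k_{[i-8N_k,i+8N_k]}$. In each case (C2) applies.
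\end{proof}

\begin{lem}\label{lem:lipschitz}
For $\bx,\bz\in\Omega$, $k\ge1$ and $n\ge N_k$ we have
\begin{equation}\label{eq:lipschitz}
d_n(x^k,z^k)\le K\,d_{3n}(x^{k-1},z^{k-1}).
\end{equation}
Moreover, the map $\bx\mapsto x^0$ is injective on $\Omega$.
\end{lem}

\begin{proof}
Put $\Delta=\Delta_{[-3n,3n]}(x^{k-1},z^{k-1})$. Let $a\in[-n,n]$ satisfy $x^k_a\ne z^k_a$. If $a$ lies in no $k$-block of either array, then $x^{k-1}_a\ne z^{k-1}_a$. Otherwise $a$ lies in a $k$-block whose centre is not matched.

The unmatched $k$-blocks of $\bx$ that meet $[-n,n]$ are disjoint and lie in $[-3n,3n]$. Each has length at most $3N_k$, and by Lemma \ref{lem:separation} each contains at least $\delta N_k/4$ of the differences counted by $\Delta$. So together they cover at most $12\Delta/\delta$ positions. The same holds for $\bz$. Hence $\Delta_{[-n,n]}(x^k,z^k)\le25\Delta/\delta$, which gives \eqref{eq:lipschitz}.

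If $x^{k-1}=z^{k-1}$, then all centres are matched by Lemma \ref{lem:separation}, and so $S_k=S'_k$ and $x^k=z^k$. Injectivity follows by induction.
\end{proof}

If we iterated \eqref{eq:lipschitz} through all the stages, we would lose a factor $K^k$. We avoid this by using it only for the top two stages, and \eqref{eq:density} for the others.

\begin{lem}\label{lem:scale}
Let $\bx,\bz\in\Omega$ and $j\ge0$, and put $\eta_j=K^jD(x^0,z^0)+2^{1-j}\eps$. Then
\[
\limsup_{k\to\infty}\,\sup_{n\ge N_k}d_n(x^{k-1},z^{k-1})\le K\eta_j,\qquad
\limsup_{k\to\infty}\,\sup_{n\ge N_k}d_n(x^{k},z^{k})\le K^2\eta_j .
\]
\end{lem}

\begin{proof}
Let $k\ge j+2$ and $n\ge N_k$. By \eqref{eq:chain} we have $n\ge R_m$ for all $m\le k-2$. So \eqref{eq:density} gives
\[
d_n(x^{k-2},z^{k-2})\le d_n(x^j,z^j)+2\sum_{m>j}\eps_m=d_n(x^j,z^j)+2^{1-j}\eps .
\]
By \eqref{eq:lipschitz} we also have $D(x^j,z^j)\le K^jD(x^0,z^0)$. Therefore
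\[
\limsup_{k\to\infty}\,\sup_{n\ge N_k}d_n(x^{k-2},z^{k-2})\le\eta_j .
\]
Now apply \eqref{eq:lipschitz} at stage $k-1$, and then at stage $k$.
\end{proof}

\subsection{Regular arrays}

We say that stage $k$ is \textit{active} for $\bx$ if $S_k$ meets $[-5N_k,5N_k]$. The array is \textit{regular} if only finitely many stages are active.

If stage $k$ is not active, then $x^{k-1}=x^k$ on $[-4N_k,4N_k]$. So for a regular array the limit $\psi(\bx)=\lim_kx^k$ exists, and
\begin{equation}\label{eq:limit}
\psi(\bx)=x^k\quad\text{on }[-4N_{k+1},4N_{k+1}]\quad\text{for all large }k .
\end{equation}
Since $x^k\in V_k$, we have $\psi(\bx)\in V$.

\begin{lem}\label{lem:regular}
The map $\psi$ is injective on the set of regular arrays, and it takes its values in $G$.
\end{lem}

\begin{proof}
Suppose that $\bx,\bz$ are regular and $\psi(\bx)=\psi(\bz)$. By \eqref{eq:limit} and \eqref{eq:chain}, Lemma \ref{lem:local} applies for all large $k$. Hence $x^0=z^0$, and $\bx=\bz$ by Lemma \ref{lem:lipschitz}.

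Now suppose that $x=\psi(\bx)$ is not in $G$. Then $x\in C_k$ for infinitely many $k$. For such $k$ there is $i$ with $|i|<3N_k$ and $T^ix\in F_k$. If $k$ is large, then $x=x^{k+1}$ on $[-2R_k,2R_k]$ by \eqref{eq:limit}, so $i\in M_k(x^{k+1})$. Also stage $k+1$ is not active, so $\dist(i,S_{k+1})>2N_{k+1}$. By (A1), $i\in S_k$. Thus infinitely many stages are active, a contradiction.
\end{proof}

Let $\Omega_0$ be the set of $\bx\in\Omega$ such that $T^n\bx$ is regular for every $n\in\Z$. This is an invariant Borel set. On it, $\psi$ is a Borel map that commutes with the shift.

\begin{lem}\label{lem:pairs}
Let $\bx,\bz\in\Omega$.
\begin{enumerate}
\item If $\bx\notin\Omega_0$ and $D(x^0,z^0)<\eps$, then $\bx=\bz$.
\item If $\bx,\bz\in\Omega_0$ and $D(x^0,z^0)=0$, then $D(\psi(\bx),\psi(\bz))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After shifting both arrays, we may assume that $\bx$ is not regular. By Lemma \ref{lem:separation}, an unmatched centre in $(S_k\cup S'_k)\cap[-5N_k,5N_k]$ forces
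\[
d_{6N_k}(x^{k-1},z^{k-1})\ge\frac{\delta N_k}{4(12N_k+1)}\ge\frac{\delta}{52}.
\]
On the other hand, \eqref{eq:constants} gives $K\eta_0<3K\eps=3\delta/200<\delta/52$. By Lemma \ref{lem:scale} with $j=0$, for all large $k$ every centre in $(S_k\cup S'_k)\cap[-5N_k,5N_k]$ is matched. In particular $S_k$ and $S'_k$ agree on $[-5N_k,5N_k]$ for all large $k$.

Take a large $k$ for which stage $k$ is active for $\bx$. A matched centre in $[-5N_k,5N_k]$ shows that $x^k=z^k$ on $[-3N_k,3N_k]$. All the $k$-blocks meeting this interval have matched centres, so $x^{k-1}=z^{k-1}$ on $[-3N_k,3N_k]$ as well. Since $3N_k\ge2R_{k-2}$, Lemma \ref{lem:local} applies at level $k-1$. It gives $x^0=z^0$ on $[-N_{k-1},N_{k-1}]$. There are infinitely many such $k$, so $x^0=z^0$, and hence $\bx=\bz$.

(2) If $k$ is large and $N_k\le n\le N_{k+1}$, then $d_n(\psi(\bx),\psi(\bz))=d_n(x^k,z^k)$ by \eqref{eq:limit}. Lemma \ref{lem:scale} now gives $D(\psi(\bx),\psi(\bz))\le K^22^{1-j}\eps$ for every $j$.
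\end{proof}

\begin{lem}\label{lem:measures}
Every invariant measure on $\Omega$ is carried by $\Omega_0$. There are exactly $r$ ergodic measures $\nu_1,\dots,\nu_r$ on $\Omega$, and they can be numbered so that $\psi_*\nu_i=\mu_i$.
\end{lem}

\begin{proof}
Let $\nu\in M(\Omega)$. By (M2) and invariance, $\nu\{0\in S_k\}\le\eps_k/(10N_k)$. So stage $k$ is active with probability at most $2\eps_k$, and the Borel--Cantelli lemma gives $\nu(\Omega_0)=1$. Since $\psi$ is a Borel injection, $\psi_*$ is an injective affine map from $M(\Omega)$ into $M(X)$, the convex hull of $\mu_1,\dots,\mu_r$. It remains to show that each $\mu_i$ is in its image.

Let $A_i$ be the alphabet of $X_i$, and let $\nu$ be a weak$^*$ limit point of the invariant measures $(\Phi_m)_*\mu_i$ as $m\to\infty$. Then $\nu\in M(\Omega)$. By \eqref{eq:density} and invariance, each of the measures $(\Phi_m)_*\mu_i$ gives mass at least $1-\eps$ to the clopen set $\{x^0_0\in A_i\}$, and hence so does $\nu$. For the same reason, $\nu\{x^0_0\ne\psi(\bx)_0\}\le\eps$. So $\nu(\psi^{-1}X_i)\ge1-2\eps>0$.

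Conditioning $\nu$ on the invariant set $\psi^{-1}X_i$, we get an invariant measure whose image is carried by $X_i$. By unique ergodicity this image is $\mu_i$.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $w$ be a word such that $\nu_i\{x^0_{[0,|w|-1]}=w\}>0$ for some $i$. Then $w$ occurs in the bottom row of every array.
\end{lem}

\begin{proof}
Choose $\bx\in\Omega_0$ with $x^0_{[0,|w|-1]}=w$, and put $x=\psi(\bx)\in X$. For all large $k$, we have $|w|\le N_k$, stage $k$ is not active for $\bx$, and
\[
x^k_{[-2R_{k-1},2R_{k-1}]}=x_{[-2R_{k-1},2R_{k-1}]}=:v_k .
\]
The word $v_k$ lies in $\cL(X)$ and has length less than $P_{k+1}$. By (C1), it occurs in every codeword of stage $k+1$.

Let $\bz$ be any array. By (M2) and (A1), two consecutive sets $S'_k$ cannot both be empty. So there are arbitrarily large $k$ for which $S'_{k+1}$ has an element $b$. The word $v_k$ occurs in $z^k$, centred at some $a$ with $|a-b|\le N_{k+1}$. By (A1), $S'_k$ has no point within $2N_{k+1}$ of $b$, and therefore none within $5N_k$ of $a$. Lemma \ref{lem:local}, applied to $\bx$ and $T^a\bz$, shows that $w$ occurs in $z^0$ at position $a$.
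\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:lipschitz}, the map $\bx\mapsto x^0$ is a conjugacy from $\Omega$ onto a subshift. We identify $\Omega$ with that subshift. Let $Y$ be the union of the supports of $\nu_1,\dots,\nu_r$, and let $Y_0=Y\cap\Omega_0$.

By Lemma \ref{lem:minimal}, every word of $\cL(Y)$ occurs in every point of $Y$, so $Y$ is minimal. By Lemma \ref{lem:regular}, $\psi$ maps $Y_0$ injectively into $G$. Statement (1) is Lemma \ref{lem:measures}, and statements (2) and (3) are Lemma \ref{lem:pairs}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:family}}\label{sect:main}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Theorem \ref{thm:zero}, the given systems have zero entropy. By Krieger's theorem they are isomorphic to infinite strictly ergodic subshifts $(X_i,\mu_i)$ of zero entropy. We may assume that the alphabets are disjoint and that $\mu_1$ is not rigid.

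By Lemma \ref{lem:invariance}, each $X_i$ contains a Borel set $G_i$ of full measure with no two distinct mean asymptotic points. Points of different subshifts $X_i$ differ at every coordinate. So $G=G_1\cup\dots\cup G_r$ has no two distinct mean asymptotic points either.

Let $Y$ be given by Theorem \ref{thm:general}. By (1), its ergodic measures are isomorphic to the given systems. Suppose that $y\ne y'$ are mean asymptotic in $Y$. By (2), both points lie in $Y_0$. By (3) and the injectivity of $\psi$, the points $\psi y$ and $\psi y'$ of $G$ are distinct and mean asymptotic. This is a contradiction, so $Y$ is mean distal.
\end{proof}

We need one example of a tight system that is not rigid. Let $\alpha$ be irrational, and consider the map
\begin{equation}\label{eq:skew}
U(u,v)=(u+\alpha,\,v+u)
\end{equation}
of the two-torus, with Lebesgue measure. It is aperiodic and ergodic. It is distal, and hence mean distal and tight. It is not rigid, because $f(u,v)=e^{2\pi iv}$ is orthogonal to $f\circ U^n$ for all $n\ne0$.

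\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{lem:invariance}. Assume (1). A periodic ergodic system is isomorphic to a finite minimal subshift, which is mean distal. So suppose that the system is aperiodic. If it is not rigid, apply Theorem \ref{thm:family} to it with $r=1$; this gives a strictly ergodic model. If it is rigid, apply Theorem \ref{thm:family} with $r=2$ to the given system and \eqref{eq:skew}.
\end{proof}

\begin{rem}\label{rem:rigid}
Non-rigidity is used only in Lemma \ref{lem:code}, to keep a codeword far from its own small shifts. Some such assumption is needed for our method. If $Y$ is a uniquely ergodic subshift that is rigid along $(s_n)$, then $D(y,T^{s_n}y)\to0$ for \emph{every} $y\in Y$. When $Y$ has no periodic points, no point is then isolated in the sense of Theorem \ref{thm:general}(2). We leave open whether a second ergodic measure is really needed for some rigid tight system. It is not needed in the case of discrete spectrum, where a group rotation is a strictly ergodic mean distal model.
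\end{rem}

\part{Applications}

\section{Existence of mean distal models}\label{sect:existence}

Theorem \ref{thm:main} turns a question about all the models of a system into a question about one of them. It can be restated without reference to null sets. A \textit{coupling} of $\mu$ is a Borel probability measure on $X\times X$, not necessarily invariant, both of whose marginals are $\mu$.

\begin{cor}\label{cor:coupling}
Let $\mu$ be an ergodic measure of a t.d.s.\ $(X,T)$. Exactly one of the following holds:
\begin{enumerate}
\item $(X,\mu,T)$ has a minimal mean distal subshift as a model;
\item some coupling of $\mu$ gives positive measure to the set of mean asymptotic pairs of distinct points.
\end{enumerate}
\end{cor}

\begin{proof}
The set $B$ of mean asymptotic pairs of distinct points is Borel. By a theorem of Kellerer \cite{Kel}, a Borel subset of $X\times X$ is null for every coupling of $\mu$ if and only if it is contained in $(N\times X)\cup(X\times N)$ for some $\mu$-null set $N$. For $B$, the latter condition says that $\mu$ is tight. Now apply Theorem \ref{thm:main}.
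\end{proof}

Tightness is easily seen to survive measurable constructions that need not produce continuous maps. By Theorem \ref{thm:main}, the existence of a mean distal model survives them too.

\begin{cor}\label{cor:distal}
If an ergodic system has a mean distal model, then so does each of its ergodic measurably distal extensions. In particular, every measurably distal ergodic system that is not rigid has a strictly ergodic mean distal model.
\end{cor}

\begin{proof}
A measurably distal extension is obtained by a countable transfinite sequence of isometric extensions and inverse limits. By Theorem \ref{thm:main}, it suffices to show that both operations preserve tightness. We use Lemma \ref{lem:invariance} to choose the realizations.

An ergodic isometric extension of $(X,\mu,T)$ is isomorphic to a Borel skew product $(x,h)\mapsto(Tx,\rho(x)h)$ on $X\times H$. Here $H$ is a compact metric space, and each $\rho(x)$ is an isometry of $H$. Let $G\subset X$ witness the tightness of $\mu$. If two points of $G\times H$ are mean asymptotic, their first coordinates are equal. The distance between their second coordinates is then constant along the orbit, so it is zero.

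An inverse limit of countably many tight systems is realized on the product of their spaces. Two points of the product are mean asymptotic only if this holds in each coordinate. So the product of the witnessing sets is a witnessing set.
\end{proof}

The second statement contrasts with the situation for distal models, which by \cite{Lin} cannot always be chosen uniquely ergodic. On the negative side, we record a simple source of systems without mean distal models. It includes systems of zero entropy, namely those whose spectral measure is singular.

\begin{prop}\label{prop:gauss}
Let $\mu$ be the law on $\R^\Z$ of a non-zero centred stationary Gaussian process with non-atomic spectral measure. Then every model of $(\R^\Z,\mu,T)$ has two distinct mean asymptotic points.
\end{prop}

\begin{proof}
The covariance sequence $h_n=\int x_0x_n\,d\mu$ is non-zero and lies in the Cameron--Martin space of $\mu$. So translation by $h$ preserves null sets, and every set of full measure contains a pair $x,x+h$. By Wiener's lemma, $h_n\to0$ along a set of density one. Hence $x$ and $x+h$ are mean asymptotic in the compact space $[-\infty,\infty]^\Z$, and $\mu$ is not tight. The claim follows from Lemma \ref{lem:invariance}.
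\end{proof}

\section{Zero entropy and mean sensitivity}\label{sect:entropy}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
A factor of a strictly ergodic mean distal subshift has zero entropy by Theorem \ref{thm:zero}.

Conversely, by the King--Weiss theorem \cite[Theorem 13.8]{GW}, an ergodic system of zero entropy is a factor of a mean distal t.d.s.\ $Z$ with an invariant measure. Passing to an ergodic component, we may assume that this measure is ergodic. Take an ergodic joining of it with \eqref{eq:skew}. The joining lives on a product of two mean distal systems, so it is tight. It is not rigid, because it has \eqref{eq:skew} as a factor. By Theorem \ref{thm:main}, it is isomorphic to a strictly ergodic mean distal subshift.
\end{proof}

Finally we return to mean sensitivity. The next result shows that every aperiodic tight system, even an irrational rotation, has a minimal model that is mean sensitive although none of its orbits merge on average.

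\begin{cor}\label{cor:sensitive}
Every aperiodic tight ergodic system has a minimal model that is both mean sensitive and mean distal.
\end{cor}

\begin{proof}
Let $Y$ be the infinite subshift given by Theorem \ref{thm:main}, and suppose that it is not mean sensitive. A minimal system that is not mean sensitive is mean equicontinuous \cite{LTY,GR}. It is then uniquely ergodic, and the map $\pi$ onto its maximal equicontinuous factor is a measure-theoretic isomorphism \cite{LTY,DG}.

It follows that every invariant measure on $\{(y,y'):\pi y=\pi y'\}$ is carried by the diagonal. By considering limits of empirical measures, we see that each pair in this set is mean asymptotic. Since $Y$ is mean distal, $\pi$ is injective and $Y$ is equicontinuous. This is impossible for an infinite subshift.
\end{proof}

\end{document}
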